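\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\nz}[1]{\left\lVert #1\right\rVert_0}

\title{The structure of contractable processes on the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

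\begin{document}
\maketitle

\begin{abstract}
We show that every process on $[0,1]$ with contractable (spreadable) increments is a semimartingale, with no integrability assumption. Its stochastic integrals are controlled by its value at time $1/2$. Every continuous real-valued contractable process has exchangeable increments. In general a L\'evy--It\^o decomposition holds, but its terms may be dependent. We also find all L\'evy laws for which contractability and absolute continuity force exchangeability.

\smallskip\noindent\textbf{MSC:} 60G09; 60G48; 60G51; 60H05.
\end{abstract}

\section{Introduction}

\begin{quote}
\emph{``Though many probabilistic symmetries are conceivable [\ldots], four of them---stationarity, contractability, exchangeability and rotatability---stand out as especially interesting and important in several ways [\ldots].''}

\hfill --- Olav Kallenberg \cite{K05}
\end{quote}

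Cut finitely many stretches of time out of the path of a process $X$ and glue together what is left. The process is \emph{contractable} if the result always has the law of an initial segment of $X$. It is \emph{exchangeable} if the pieces may also be reordered. On $[0,\infty)$ the two notions coincide and describe the mixtures of L\'evy processes. On $[0,1]$, a real-valued process is exchangeable precisely when
\begin{equation}\label{eq:EI}
X_t=\alpha t+\sigma B_t+\sum_j\beta_j\left(\ind{\{\tau_j\le t\}}-t\right),
\end{equation}
where $\sum_j\beta_j^2<\infty$ and where the Brownian bridge $B$, the uniform times $\tau_1,\tau_2,\ldots$, and the vector of coefficients $(\alpha,\sigma,\beta_1,\beta_2,\ldots)$ are independent. The contractable processes on $[0,1]$ form a strictly larger class. For a member $X$ of this class one would like to know:
\begin{enumerate}[label=(\roman*),nosep]
\item whether $X$ is a semimartingale;
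\item whether $X$ must be exchangeable if it is real-valued and continuous;
\item how much of \eqref{eq:EI} survives in general.
\end{enumerate}
Theorems~\ref{T:semi} and \ref{T:cont} answer (i) and (ii) in the affirmative. Theorems~\ref{T:LI} and \ref{T:dich} deal with (iii).

Some history will place these questions in context. The description on $[0,\infty)$ is due to Ryll-Nardzewski~\cite{RN} and B\"uhlmann~\cite{Bu}, and formula \eqref{eq:EI} to Kallenberg~\cite{K73}. The closest earlier work is Kallenberg's study of contractability on bounded index sets in \cite{K00} and \cite{K05}; see Ivanoff and Weber~\cite{IW} for arrays. Kallenberg extends the predictable sampling theorem of \cite{K88}, Wald identities, and martingale and weak convergence results to this setting. He shows that contractable simple point processes and diffuse random measures are exchangeable, and he obtains the semimartingale property when $X$ has finite first moments. To our knowledge, question (i) without moments and questions (ii) and (iii) have remained open.

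The difficulty is that the usual ways of gaining integrability are not available. An exchangeable process acquires all moments once one conditions on the coefficients in \eqref{eq:EI}. Contractability is in general destroyed by such conditioning, and also by stopping.

Our answer to (i) is quantitative. There is an absolute constant $C$ such that, for real-valued contractable $X$ and predictable $H$ with $|H|\le1$,
\begin{equation}\label{eq:intro}
\E\left[\Bigl|\int_0^1H_t\,\dd X_t\Bigr|\wedge1\right]\le C\,\E\bigl[|X_{1/2}|\wedge1\bigr].
\end{equation}
Hence the size of $X$ in the semimartingale topology of \'Emery~\cite{E79} can be read off a single marginal. The Brownian bridge shows that $X_{1/2}$ cannot be replaced by $X_1$. The half-way sum plays the same role in the maximal inequality of Pruss~\cite{Pr} for exchangeable sequences, which extends that of Montgomery-Smith~\cite{MS}.

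For (ii) and (iii) we apply a bounded scalar function to the increments of $X$ and form a discrete stochastic exponential. Its expectation does not depend on the order of the increments, even though the law of $X$ may. The argument breaks down for exponentials with non-commuting coefficients, and these supply our counterexamples. Table~\ref{tab} lists the results.

\begin{table}[t]
\centering
\caption{Main statements for a contractable process $X$ on $[0,1]$. No moments are assumed.}\label{tab}\medskip
{\footnotesize
\begin{tabular}{lp{4.2cm}p{8cm}}
\hline\\[-2ex]
Name & Assumptions & Conclusions\\[1ex]
T\ref{T:semi} & none & $X$ is a semimartingale; \eqref{eq:intro} holds for each coordinate\\[1ex]
P\ref{P:char} & none & absolutely continuous characteristics; $[X,X]^c_t=ct$\\[1ex]
T\ref{T:cont} & $X$ real-valued, continuous & $X$ is exchangeable; $X_t=\alpha t+\sigma B_t$\\[1ex]
T\ref{T:LI} & none & $X_t=tX_1+G_t+J_t$, where $J$ is the series in \eqref{eq:EI} and each projection of $G$ is a mixture of Brownian bridges\\[1ex]
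T\ref{T:dich} & the law of $X$ has a density with respect to a L\'evy law & exchangeability is forced if and only if the L\'evy noise consists of at most one Brownian or Poisson process\\[1ex]
\hline
\end{tabular}}
\end{table}

Section~\ref{S:2} fixes definitions and states the results we borrow. Section~\ref{S:3} proves \eqref{eq:intro}, first for finite sequences. Section~\ref{S:4} contains the two representation theorems and Section~\ref{S:5} the counterexamples. Section~\ref{S:6} describes what is left open.

\section{Setup and notation}\label{S:2}

\subsection{Conventions}

We work on a probability space $(\Omega,\F,\P)$ with a filtration $\FF=(\F_t)_{t\in[0,1]}$ that satisfies the usual conditions. The space is enlarged whenever independent auxiliary variables are needed. For semimartingales we use the notation of Jacod and Shiryaev~\cite{JS}. In particular, $H\cdot X$ is the stochastic integral and $[X,X]^c$ is the continuous part of the quadratic variation.

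For an interval $I=(s,t]$ we write $X(I)=X_t-X_s$ for the increment and $X^I=(X_{s+r}-X_s)_{r\le t-s}$ for the corresponding piece of the path. The notation $I<I'$ means that $I$ lies to the left of $I'$. The \emph{bridge} of $X$ is the process $X^\circ_t=X_t-tX_1$.

The letter $C$ denotes absolute constants, which may change from line to line. The functional
\[
\nz{Y}=\E[|Y|\wedge1]
\]
is subadditive and metrizes convergence in probability. One always has $\nz{Y}\le\E[Y^2]^{1/2}\wedge1$. Conversely, if $\E[Y^4]\le\kappa\E[Y^2]^2<\infty$ with $\kappa\ge1$, the Paley--Zygmund inequality gives $\P[Y^2\ge\E[Y^2]/4]\ge9/(16\kappa)$, and so
\begin{equation}\label{eq:PZ}
\E[Y^2]^{1/2}\wedge1\le4\kappa\nz{Y}.
\end{equation}

\subsection{Contractability}

\begin{definition}[Contractable sequence]
A sequence $\xi_1,\ldots,\xi_n$ adapted to a filtration $(\F_k)_{k=0}^n$ is \emph{contractable} if, for all $0\le k<j_1<\dots<j_m\le n$, the vectors $(\xi_{j_1},\ldots,\xi_{j_m})$ and $(\xi_{k+1},\ldots,\xi_{k+m})$ have the same conditional law given $\F_k$.\qed
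\end{definition}

\begin{definition}[Contractable process]
Let $X$ be an $\R^d$--valued c\`adl\`ag process on $[0,1]$ with $X_0=0$.
\begin{enumerate}[label=(\arabic*),nosep]
\item $X$ is \emph{contractable} if, for intervals $I_1<\dots<I_m$, the law of $(X(I_1),\ldots,X(I_m))$ depends only on the lengths $|I_1|,\ldots,|I_m|$.
\item $X$ is \emph{$\FF$--contractable} if it is adapted and, for each $s\in[0,1)$, the same holds conditionally on $\F_s$ for intervals in $(s,1]$.
\item $X$ is \emph{exchangeable} if, for each $n$, its increments over the intervals $((j-1)/n,j/n]$, $j\le n$, form an exchangeable sequence.\qed
\end{enumerate}
\end{definition}

\begin{remark}[The natural filtration]
A contractable process is $\FF$--contractable for the usual augmentation $\FF$ of its natural filtration. For the raw filtration, add intervals in $(0,s]$ to the list $I_1,\ldots,I_m$. To pass to its right limit at $s$, remove an initial piece of length $\varepsilon$ from each $I_j$, condition at time $s+\varepsilon$, and let $\varepsilon\downarrow0$. All results below therefore apply to contractable processes.\qed
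\end{remark}

\begin{remark}[Operations that preserve contractability]\label{R:ops}
The law of a piece of path is determined by its increments. Hence $X(I_j)$ may be replaced by $X^{I_j}$ in the definition. For $\FF$--contractable $X$ this has two consequences.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $I_j=(s+(j-1)\ell,s+j\ell]\subset(0,1]$ for $j\le n$ and $g$ is a measurable functional, then $g(X^{I_1}),\ldots,g(X^{I_n})$ is contractable for the filtration $(\F_{s+j\ell})_{j=0}^n$.
\item If $g$ is a Borel function that vanishes near zero, then the pair $(X,\sum_{s\le\cdot}g(\Delta X_s))$ is $\FF$--contractable.
\end{enumerate}
Moreover, $\FF$--contractability is preserved by linear maps, by adding a linear function of time with $\F_0$--measurable slope, and by conditioning on an event in $\F_0$. It passes to c\`adl\`ag limits in probability. Finally, it passes to $X-X_s$ on $[s,1]$, and we identify that interval with $[0,1]$ by an affine change of time.\qed
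\end{remark}

\begin{example}[A contractable process that is not exchangeable]\label{E:three}
Let $\xi_1,\xi_2$ be independent and uniform on $\{1,2,3\}$, and let $\xi_3\in\{1,2,3\}$ equal $\xi_1+\xi_2$ modulo~$3$. All pairs have the same law, but the triple is not exchangeable. Let $X$ jump by $\xi_1,\xi_2,\xi_3$, in this order, at the points of an independent uniform sample of size three. Any family of intervals sees an independently chosen subsequence of $(\xi_1,\xi_2,\xi_3)$, so $X$ is contractable. The same construction works for every finite contractable sequence; compare \cite{K00}.\qed
\end{example}

\subsection{Three known results}

Call a predictable process \emph{dyadic} if, for some power $n$ of two, it is constant in time on each interval $((j-1)/n,j/n]$.

\begin{theorem}[Bichteler--Dellacherie; \cite{Bi}, {\cite[VIII.80]{DM}}]\label{T:BD}
A real-valued adapted c\`adl\`ag process $X$ is a semimartingale on $[0,1]$ if the variables $H\cdot X_1$, with $H$ dyadic and $|H|\le1$, are bounded in probability.
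\end{theorem}

This version is equivalent to the one with general simple integrands, because stopping times can be approximated from above by dyadic ones.

\begin{theorem}[Kallenberg \cite{K73}]\label{T:K}
A continuous real-valued process on $[0,1]$ is exchangeable if and only if $X_t=\alpha t+\sigma B_t$, where $B$ is a standard Brownian bridge independent of $(\alpha,\sigma)$. In that case $\alpha=X_1$ and $\sigma^2=[X,X]_1$.
\end{theorem}

\begin{proposition}[Predictable sampling; Kallenberg \cite{K00}]\label{P:sampling}
Let $\xi_1,\ldots,\xi_n$ be contractable and let $1\le\tau_1<\dots<\tau_m\le n$ satisfy $\{\tau_k=j\}\in\F_{j-1}$ for all $j,k$. Then $(\xi_{\tau_1},\ldots,\xi_{\tau_m})$ and $(\xi_1,\ldots,\xi_m)$ have the same conditional law given $\F_0$.
\end{proposition}

\begin{proof}
We recall the argument. Put $V_k=(\xi_{\tau_1},\ldots,\xi_{\tau_k},\xi_{n-m+k+1},\ldots,\xi_n)$. On $\{\tau_k=j\}$ one has $j\le n-m+k$, and the first $k-1$ entries of $V_k$ are $\F_{j-1}$--measurable. On this event $V_k$ and $V_{k-1}$ thus have the same conditional law given $\F_{j-1}$. Hence $V_m$ and $V_0$ have the same conditional law given $\F_0$.
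\end{proof}

\section{The semimartingale property}\label{S:3}

\subsection{Finite sequences}

In this subsection $\xi_1,\ldots,\xi_n$ is a real-valued contractable sequence. For $A\subset\{1,\ldots,n\}$ set
\[
S(A)=\sum_{j\in A}\xi_j;\qquad R(A)=\Bigl(S(A)^2+\sum_{j\in A}\xi_j^2\Bigr)^{1/2}.
\]
We write $S_k$ and $R_k$ when $A=\{1,\ldots,k\}$, and $R=R_n$. The first lemma rests on averaging over random subsets, a device also found in \cite{Pr} and \cite{K00}.

\begin{lemma}[Sums over subsets]\label{L:subsets}
The following statements hold.
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item\label{s1} $\E[|S_k|\wedge1\mid\F_0]\le\E[R\wedge1\mid\F_0]$ for all $k\le n$.
\item\label{s2} If $n=2m$, then $\nz{R}\le C\nz{S_m}$.
\item\label{s3} If $A_1,\ldots,A_r$ are disjoint and deterministic, then $\nz{(\sum_iS(A_i)^2)^{1/2}}\le24\nz{R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be uniform among the subsets of size $k$ and independent of $\F_n$. Given $\F_0$, the sum $S(A)$ has the law of $S_k$. With $p=k(k-1)/(n(n-1))\le k^2/n^2$, and $p=0$ if $n=1$, we have
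\begin{equation}\label{eq:moments}
\E[S(A)\mid\F_n]=\frac kn S_n;\qquad \E[S(A)^2\mid\F_n]=pS_n^2+\Bigl(\frac kn-p\Bigr)\sum_j\xi_j^2\le R^2.
\end{equation}
This proves \ref{s1}.

For \ref{s2} take $k=m$. By \eqref{eq:moments}, the conditional second moment is at least $S_n^2/4$ and at least $\sum_j\xi_j^2/4$, hence at least $R^2/8$. We may generate $A$ by pairing the indices at random and choosing one member of each pair by a fair coin. Then $2S(A)=S_n+\sum_i\epsilon_id_i$, where the $\epsilon_i$ are independent signs and the differences $d_i$ within pairs satisfy $\sum_id_i^2\le2\sum_j\xi_j^2$. Averaging over the signs bounds the fourth moment of $2S(A)$ by $3(S_n^2+\sum_id_i^2)^2\le12R^4$. Thus \eqref{eq:PZ} applies conditionally on $\F_n$ with $\kappa=48$, and \ref{s2} follows.

For \ref{s3} take independent signs again. The sum $\sum_i\epsilon_iS(A_i)$ is the difference of two sums over sets independent of $\F_n$. By \ref{s1} it satisfies $\nz{\sum_i\epsilon_iS(A_i)}\le2\nz{R}$. Now apply \eqref{eq:PZ} conditionally on $\F_n$ with $\kappa=3$.
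\end{proof}

A predictable selection has a random number of terms. If enough indices are left over, it can be completed to a selection of fixed size.

\begin{lemma}[Selections that end early]\label{L:early}
Let $m\le n$ and let $H_j\in\{0,1\}$ be $\F_{j-1}$--measurable. Assume that $\sum_jH_j\le m$ and that $H_j=0$ for $j>n-m$. Then
\[
\E\Bigl[\Bigl|\sum_jH_j\xi_j\Bigr|\wedge1\Bigm|\F_0\Bigr]\le2\,\E[R_m\wedge1\mid\F_0].
\]
\end{lemma}

\begin{proof}
The count $N=\sum_jH_j$ is $\F_{n-m}$--measurable. Put $T=\sum_{j=n-m+1}^{n-N}\xi_j$. Then $\sum_jH_j\xi_j+T$ is a sum over exactly $m$ predictably chosen indices. By Proposition~\ref{P:sampling} it has the conditional law of $S_m$, and Lemma~\ref{L:subsets}\ref{s1} gives $\E[|S_m|\wedge1\mid\F_0]\le\E[R_m\wedge1\mid\F_0]$. The same lemma, applied to the last $m$ terms on each event $\{N=k\}$, gives
\[
\E[|T|\wedge1\mid\F_{n-m}]\le\E\bigl[R(\{n-m+1,\ldots,n\})\wedge1\mid\F_{n-m}\bigr].
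\]
Given $\F_0$, the right-hand side has expectation $\E[R_m\wedge1\mid\F_0]$. Add the two bounds.
\end{proof}

\begin{theorem}[Predictable transforms]\label{T:discrete}
If $H_j$ is $\F_{j-1}$--measurable and $|H_j|\le1$ for all $j$, then
\[
\Bigl\lVert\sum_{j=1}^nH_j\xi_j\Bigr\rVert_0\le C\nz{R}.
\]
\end{theorem}

\begin{proof}
We assume that $H_j\in\{0,1\}$ until the last step.

\emph{Step 1: blocks.} Put $r_l=\lceil n2^{-l}\rceil$ and let $L$ be the first index with $r_L=1$. The blocks
\[
D_l=\{n-r_{l-1}+1,\ldots,n-r_l\},\qquad l=1,\ldots,L,
\]
partition $\{1,\ldots,n-1\}$, and their sizes satisfy $m_l\le r_l\le2^{1-l}n$. Write $Y_l=\sum_{j\in D_l}H_j\xi_j$, $Z_l=R(D_l)$, and $\G_l=\F_{n-r_l}$. Since at least $m_l$ indices follow $D_l$, Lemma~\ref{L:early} applies to the last $r_{l-1}$ terms with $m=m_l$. It yields
\[
\E[|Y_l|\wedge1\mid\G_{l-1}]\le2\,\E[Z_l\wedge1\mid\G_{l-1}].
\]
We sum these bounds by the stopping argument of Lenglart~\cite{Le}. Let $Z=\sum_lZ_l$, and let $\rho$ be the first $l$ with $Z_1+\dots+Z_l\ge1$, or $\rho=L$ if there is none. Then $\{l\le\rho\}\in\G_{l-1}$ and $\sum_{l\le\rho}(Z_l\wedge1)\le2(Z\wedge1)$. Hence
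\begin{equation}\label{eq:lenglart}
\Bigl\lVert\sum_lY_l\Bigr\rVert_0\le\E\Bigl[\sum_{l\le\rho}(|Y_l|\wedge1)\Bigr]+\P[Z\ge1]\le5\nz{Z}.
\end{equation}

\emph{Step 2: moving the blocks to random positions.} Lemma~\ref{L:subsets}\ref{s1} gives $\nz{Z_l}\le2\nz{R}$, which takes care of $l\le8$. For the other blocks note that
\[
\sum_{l=9}^Ll^2m_l\le n\sum_{l\ge9}l^22^{1-l}=\frac{51}{64}\,n.
\]
We can therefore place disjoint blocks $D_{l,i}$ of size $m_l$, for $9\le l\le L$ and $1\le i\le l^2$, inside $\{1,\ldots,n\}$ in lexicographic order. Let the indices $i_l$ be uniform on $\{1,\ldots,l^2\}$, independent of each other and of $\F_n$. By contractability, $\sum_{l\ge9}Z_l$ has the same law as $Z'=\sum_{l\ge9}R(D_{l,i_l})$. As $\sum_{l,i}l^{-4}\le1$, the Cauchy--Schwarz inequality gives
\[
\E[Z'\mid\F_n]=\sum_{l,i}l^{-2}R(D_{l,i})\le\Bigl(\sum_{l,i}R(D_{l,i})^2\Bigr)^{1/2}\le\Bigl(\sum_{l,i}S(D_{l,i})^2\Bigr)^{1/2}+R.
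\]
Jensen's inequality and Lemma~\ref{L:subsets}\ref{s3} now yield $\nz{Z'}\le25\nz{R}$, so $\nz{Z}\le41\nz{R}$. Together with \eqref{eq:lenglart} and $|\xi_n|\le R$, this proves the claim for $\{0,1\}$--valued $H$.

\emph{Step 3: general integrands.} By splitting $H$ into its positive and negative parts we may assume $0\le H_j\le1$. Add to the filtration, at time zero, independent uniform variables $U_j$ that are independent of $\F_n$. The sequence remains contractable, so the claim holds for $H'_j=\ind{\{U_j<H_j\}}$. Given the original $\F_n$, the sum $\sum_j(H'_j-H_j)\xi_j$ has second moment at most $R^2$. The claim for $H$ follows.
\end{proof}

\subsection{Continuous time}

\begin{theorem}[Semimartingale property]\label{T:semi}
Every $\R^d$--valued $\FF$--contractable process $X$ is an $\FF$--semimartingale on the closed interval $[0,1]$. If $d=1$, then for all predictable $H$ with $|H|\le1$ and all $a>0$,
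\begin{align}
\nz{H\cdot X_1}+\bigl\lVert[X,X]_1^{1/2}\bigr\rVert_0&\le C\nz{X_{1/2}};\label{eq:main}\\
\P\Bigl[\sup_{t\le1}|H\cdot X_t|>a\Bigr]&\le C\nz{X_{1/2}/a}.\label{eq:max}
\end{align}
\end{theorem}

\begin{proof}
We may assume $d=1$. For dyadic $H$, apply Theorem~\ref{T:discrete} and Lemma~\ref{L:subsets}\ref{s2} to the increments of $X$ on a fine enough dyadic grid. This gives $\nz{H\cdot X_1}\le C\nz{X_{1/2}}$. The same bound for $X/a$ shows that $\P[|H\cdot X_1|\ge a]\le C\nz{X_{1/2}/a}$, which tends to zero as $a\to\infty$. By Theorem~\ref{T:BD}, $X$ is a semimartingale.

The bound extends to all predictable $H$ by the monotone class theorem and dominated convergence for stochastic integrals. The sums of squared dyadic increments converge in probability to $[X,X]_1$, so Lemma~\ref{L:subsets}\ref{s2} bounds the second term in \eqref{eq:main}. Finally, \eqref{eq:max} follows on applying \eqref{eq:main} to $X/a$, with $H$ set to zero after $|H\cdot X|$ first exceeds $a$.
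\end{proof}

\begin{corollary}[Moments and uniform tightness]
The following statements hold for real-valued processes.
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item In Theorem~\ref{T:semi}, $\E[|H\cdot X_1|^p]\le C\,\E[|X_{1/2}|^p]$ for all $p\in(0,1]$.
\item If each $X^n$ is contractable with respect to some filtration and $(X^n_{1/2})$ is tight, then $(X^n)$ is predictably uniformly tight in the sense of \cite[VI.6.1]{JS}.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} to $X/a$. For $p<1$ integrate against $a^{p-1}\dd a$, and for $p=1$ multiply by $a$ and let $a\to\infty$. The second statement follows from \eqref{eq:max}.
\end{proof}

\subsection{Predictable characteristics}

For integrable processes the next result is contained in Kallenberg's work \cite{K00,K05}, as is the linearity of continuous increasing contractable processes.

\begin{proposition}[Characteristics]\label{P:char}
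The characteristics of an $\FF$--contractable process $X$ are absolutely continuous with respect to time. Moreover, $[X,X]^c_t=ct$ for an $\F_0$--measurable matrix $c$.
\end{proposition}

\begin{proof}
Let $d=1$ for now. Fix dyadic numbers $T<1$ and $\delta\in(0,1-T]$. For a predictable set $\Lambda\subset\Omega\times(0,T]$ write $|\Lambda|=\int_0^1\ind{\Lambda}\dd t$. We claim that
\begin{equation}\label{eq:small}
\E\bigl[(|\ind{\Lambda}\cdot X_1|\wedge1)\ind{\{|\Lambda|<\delta\}}\bigr]\le C\nz{X_{\delta/2}}.
\end{equation}
If $\ind{\Lambda}$ is dyadic, refine its grid until $Tn$ is an integer and $m=\delta n$ is even. Keep only the first $m$ intervals selected by $\Lambda$. This changes nothing on $\{|\Lambda|<\delta\}$, so Lemmas~\ref{L:early} and \ref{L:subsets}\ref{s2} give \eqref{eq:small}. By dominated convergence and Fatou's lemma, the sets that satisfy \eqref{eq:small} form a monotone class. The claim follows.

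Now let $\Lambda$ be any predictable set with $|\Lambda|=0$ almost surely. Letting $\delta\downarrow0$ in \eqref{eq:small} shows that $\ind{\Lambda}\cdot X$ vanishes on $[0,1)$. It also vanishes at time $1$, because $X_1-X_{1-\varepsilon}$ has the law of $X_\varepsilon$ and so $\Delta X_1=0$. Arguing by coordinates, we get $\ind{\Lambda}\cdot X=0$ for every $d$.

Let $(B^X,[X,X]^c,\nu^X)$ be the characteristics of $X$. Let $A$ be the sum of the total variation of $B^X$, the trace of $[X,X]^c$, and $(|x|^2\wedge1)*\nu^X$. The characteristics of $\ind{\Lambda}\cdot X$ vanish, so $\ind{\Lambda}\cdot A=0$. By \cite[I.3.13]{JS}, $\dd t=\theta_t(\dd A_t+\dd t)$ for a predictable $\theta\ge0$. The choice $\Lambda=\{\theta=0\}$ shows that $A$ is absolutely continuous.

For the last assertion we may assume $d=1$, by polarization. The process $V=[X,X]^c$ is contractable, since $V(I)$ is a limit in probability of functionals of $X^I$. Fix a dyadic $t\in(0,1)$, and sum the increments of $V$ over a uniformly chosen set of $tn$ out of $n$ grid intervals. The sum has the law of $V_t$. By \eqref{eq:moments}, given $V$ it has mean $tV_1$ and variance at most the sum of the squared increments. The latter tends to zero, because $V$ is continuous and increasing. Hence $V_t/t$ has the law of $V_1$, and so does $(V_1-V_t)/(1-t)$. But $V_1$ is a convex combination of these two variables. Strict convexity of $x\mapsto\e^{-x}$ forces $V_t/t=V_1$. This slope is $\F_0$--measurable by right-continuity of $\FF$.
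\end{proof}

\section{Representation theorems}\label{S:4}

\subsection{Continuous processes}

We now use sums of a function of the increments together with their stochastic exponentials. This technique goes back to \'Emery~\cite{E78}; see \v{C}ern\'y and Ruf~\cite{CR} for the complex-valued calculus and Jacod and Protter~\cite{JP} for normalized increments. Only the following discrete identity is needed.

\begin{lemma}[Symmetry of scalar exponentials]\label{L:prod}
Let $\eta_1,\ldots,\eta_n$ be a bounded real-valued contractable sequence. Then $\E[\prod_j(1+z_j\eta_j)\mid\F_0]$ is a symmetric function of $z_1,\ldots,z_n\in\mathbb{C}$. In particular, a $\{0,1\}$--valued contractable sequence is exchangeable.
\end{lemma}

\begin{proof}
The coefficient of $\prod_{j\in A}z_j$ is $\E[\prod_{j\in A}\eta_j\mid\F_0]$, which depends only on the size of $A$. For $\{0,1\}$--valued variables these coefficients determine the law.
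\end{proof}

The second assertion is well known; see \cite{K00}.

\begin{theorem}[Continuous contractable processes]\label{T:cont}
Every continuous real-valued $\FF$--contractable process $X$ is exchangeable. Consequently
\[
X_t=\alpha t+\sigma B_t,\qquad t\in[0,1],
\]
where $B$ is a standard Brownian bridge independent of $(\alpha,\sigma)$. Moreover, given $\F_0$, the process $X^\circ$ is a Brownian bridge with variance parameter $\sigma^2=[X,X]_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:semi} and Proposition~\ref{P:char}, $X=M+\int_0^\cdot b_s\dd s$ with $\int_0^1|b_s|\dd s<\infty$. Here $M$ is a continuous local martingale with $[M,M]_t=\sigma^2t$, and $\sigma$ is $\F_0$--measurable. Given $\F_0$, the process $M$ is thus a Brownian motion with variance parameter $\sigma^2$.

Let $f$ be a real function that is constant on each of $k$ equal subintervals of $(0,1]$, and let $\tilde f$ arise from $f$ by permuting these subintervals. We shall prove
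\begin{equation}\label{eq:goal}
\E\bigl[\e^{if\cdot X_1}\mid\F_0\bigr]=\E\bigl[\e^{i\tilde f\cdot X_1}\mid\F_0\bigr].
\end{equation}
Let $n$ be a multiple of $k$, let $I_j=((j-1)/n,j/n]$, and let $f_j$ be the value of $f$ on $I_j$. For $K>0$ put $h(x)=(x\wedge K)\vee(-K)$ and
\[
\gamma_j=\sqrt n\,M(I_j);\qquad a_j=\sqrt n\int_{I_j}b_s\dd s;\qquad \eta_j=\frac{h(\gamma_j+a_j)}{\sqrt n};\qquad T_{n,K}(f)=\sum_jf_j\eta_j.
\]
Since $\gamma_j+a_j=\sqrt n\,X(I_j)$, the sequence $(\eta_j)$ is contractable. Given $\F_0$, the $\gamma_j$ are independent with law $N(0,\sigma^2)$.

\emph{Step 1: the limit in $n$.} Put $v_K=\E[h(\gamma_1)^2\mid\F_0]\le K^2$, which does not depend on $n$. We have $|h(\gamma_j+a_j)^2-h(\gamma_j)^2|\le2K|a_j|$ and $n^{-1}\sum_j|a_j|\le n^{-1/2}\int_0^1|b_s|\dd s$. The law of large numbers therefore gives
\[
\sum_jf_j^2\eta_j^2\longrightarrow v_K\lVert f\rVert_2^2\qquad\text{in probability}.
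\]
Since $|\eta_j|\le K/\sqrt n$, an expansion of the logarithm yields
\[
\prod_j(1+if_j\eta_j)=\exp\Bigl(iT_{n,K}(f)+\frac12\sum_jf_j^2\eta_j^2+O(n^{-1/2})\Bigr),
\]
with a deterministic bound on the error. The modulus of the product is at most $\exp(K^2\lVert f\rVert_2^2/2)$. It follows that
\[
\E\Bigl[\prod_j(1+if_j\eta_j)\Bigm|\F_0\Bigr]-\e^{v_K\lVert f\rVert_2^2/2}\,\E\bigl[\e^{iT_{n,K}(f)}\mid\F_0\bigr]\longrightarrow0\qquad\text{in }L^1.
\]
By Lemma~\ref{L:prod}, the first term is the same for $f$ and $\tilde f$. So is the factor $\e^{v_K\lVert f\rVert_2^2/2}\ge1$. Hence, for each $K$,
\begin{equation}\label{eq:fixedK}
\E\bigl[\e^{iT_{n,K}(f)}-\e^{iT_{n,K}(\tilde f)}\mid\F_0\bigr]\longrightarrow0\qquad\text{in }L^1\text{ as }n\to\infty.
\end{equation}

\emph{Step 2: removing the truncation.} With $g(x)=x-h(x)$ we have
\[
f\cdot X_1-T_{n,K}(f)=\frac1{\sqrt n}\sum_jf_jg(\gamma_j)+\frac1{\sqrt n}\sum_jf_j\bigl(g(\gamma_j+a_j)-g(\gamma_j)\bigr).
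\]
As $g$ is odd, the first term has conditional second moment $\lVert f\rVert_2^2\,\E[g(\gamma_1)^2\mid\F_0]$. This does not depend on $n$ and tends to zero almost surely as $K\to\infty$.

The function $g$ is $1$--Lipschitz and vanishes on $[-K,K]$. The second term is therefore bounded in absolute value by $\lVert f\rVert_\infty\int_E|b_s|\dd s$, where $E$ is the union of those $I_j$ for which $|\gamma_j|+|a_j|>K$. The Lebesgue measure of $E$ is at most
\[
\frac1K\Bigl(\frac1n\sum_j|\gamma_j|+\int_0^1|b_s|\dd s\Bigr),
\]
and the bracket is bounded in probability uniformly in $n$. Since $b$ is pathwise integrable, we conclude that $T_{n,K}(f)\to f\cdot X_1$ in probability as $K\to\infty$, uniformly in $n$. The same holds for $\tilde f$, so \eqref{eq:fixedK} implies \eqref{eq:goal}.

By \eqref{eq:goal}, $X$ is exchangeable under $\P[\,\cdot\mid F]$ for every $F\in\F_0$ of positive probability. Theorem~\ref{T:K}, applied under these measures, gives the remaining assertions.
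\end{proof}

\subsection{Processes with jumps}

The jumps of a contractable process need not have any integrability. The next lemma shows that they gain some once part of the path has been observed.

\begin{lemma}[Conditional integrability of small jumps]\label{L:weight}
Let $X$ be $\FF$--contractable and put $V_t=\sum_{s\le t}(|\Delta X_s|^2\wedge1)$. Then $V_1<\infty$ and
\[
\E\bigl[\e^{-V_{1/3}}(V_1-V_{1/3})\bigr]\le4.
\]
\end{lemma}

\begin{proof}
Finiteness follows from Theorem~\ref{T:semi}. Divide $(0,1]$ into $3n$ equal intervals $I_j$ and put $\eta_j=\frac12\max_{s\in I_j}(|\Delta X_s|^2\wedge1)$. Expanding the product as in Lemma~\ref{L:prod}, we see that $p=\E[\eta_k\prod_{j\in A}(1-\eta_j)]$ is the same for all sets $A$ of size $n$ and all $k\notin A$. Now
\[
\sum_{k\le n+1}\eta_k\prod_{j\le n+1,\,j\ne k}(1-\eta_j)\le1,
\]
because the left-hand side is the probability of exactly one success in independent trials with success probabilities $\eta_j$. Hence $p\le1/(n+1)$, and
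\[
\E\Bigl[\prod_{j\le n}(1-\eta_j)\sum_{k>n}2\eta_k\Bigr]=4np\le4.
\]
The product is at least $\e^{-V_{1/3}}$, since $1-x\ge\e^{-2x}$ on $[0,1/2]$. The sum tends to $V_1-V_{1/3}$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}[L\'evy--It\^o decomposition]\label{T:LI}
Let $X$ be an $\R^d$--valued $\FF$--contractable process with $[X,X]^c_t=ct$. As $\varepsilon\downarrow0$, the processes
\[
J^\varepsilon_t=\sum_{s\le1}\Delta X_s\ind{\{|\Delta X_s|>\varepsilon\}}\bigl(\ind{\{s\le t\}}-t\bigr)
\]
converge in probability, uniformly on $[0,1]$, to a process $J$, and
\[
X_t=tX_1+G_t+J_t,\qquad t\in[0,1],
\]
where $G$ is continuous. Furthermore, the following statements hold.
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item\label{li1} For each $u\in\R^d$, given $\F_0$, the process $u^\top G$ is a Brownian bridge with variance parameter $u^\top cu$.
\item\label{li2} For each Borel set $\Gamma$ bounded away from zero, the times of the jumps in $\Gamma$ form, given their number, an ordered sample from the uniform distribution.
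\end{enumerate}
\end{theorem}

Part \ref{li2} is Kallenberg's result on simple point processes \cite{K00,K05} and is included for completeness.

\begin{proof}
Let $X^\varepsilon$ be $X$ with its jumps of size greater than $\varepsilon$ removed, so that $(X^\varepsilon)^\circ=X^\circ-J^\varepsilon$. For $\varepsilon<\delta\le1$, each coordinate of $X^\delta-X^\varepsilon$ is the difference of two processes of the form
\[
Y_t=\sum_{s\le t}g(\Delta X_s),\qquad 0\le g(x)\le|x|\ind{\{\varepsilon<|x|\le\delta\}}.
\]
We first show that $\sup_t|Y^\circ_t|\to0$ as $\delta\downarrow0$. In Steps 1 and 2, convergence is in probability and uniform in $\varepsilon$ and $g$.

\emph{Step 1: a second difference.} Put $D=Y((2/3,1])-Y((1/3,2/3])$. Divide $(1/3,1]$ into $2n$ equal intervals $I_j$ and let $\zeta_j=\max_{s\in I_j}g(\Delta X_s)$. Let $w_j=-1$ for $j\le n$ and $w_j=1$ for $j>n$. As $Y$ has finitely many jumps, $\sum_jw_j\zeta_j=D$ for all large $n$. Since $\sum_{j\ne k}w_jw_k=-2n$ and $\zeta_j\ge0$, contractability gives
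\[
\E\Bigl[\Bigl(\sum_jw_j\zeta_j\Bigr)^2\Bigm|\F_{1/3}\Bigr]=\E\Bigl[\sum_j\zeta_j^2-2n\zeta_1\zeta_2\Bigm|\F_{1/3}\Bigr]\le\E\Bigl[\sum_j\zeta_j^2\Bigm|\F_{1/3}\Bigr].
\]
With $V$ as in Lemma~\ref{L:weight}, Fatou's lemma yields
\[
\E\bigl[\e^{-V_{1/3}}D^2\bigr]\le\E\Bigl[\e^{-V_{1/3}}\sum_{s>1/3}|\Delta X_s|^2\ind{\{|\Delta X_s|\le\delta\}}\Bigr].
\]
By Lemma~\ref{L:weight} and dominated convergence, the right-hand side tends to zero with $\delta$. Hence $D\to0$.

\emph{Step 2: the whole path.} Put $\tilde Y_t=Y_t-3tY_{1/3}$. On $[1/3,1]$ this process starts from zero and is $\FF$--contractable, by Remark~\ref{R:ops}. Its value at the midpoint is $Y_{2/3}-2Y_{1/3}$, which has the law of $D$. Thus \eqref{eq:max} gives $\sup_{t\ge1/3}|\tilde Y_t|\to0$. The pieces of $Y$ over $(0,1/3]$ and $(1/3,2/3]$ have the same law, so $(\tilde Y_t)_{t\le1/3}$ has the law of $(\tilde Y_{1/3+t}-3t\tilde Y_{2/3})_{t\le1/3}$. Therefore $\sup_{t\le1}|\tilde Y_t|\to0$. As $Y^\circ=\tilde Y^\circ$, we obtain $\sup_t|Y^\circ_t|\to0$.

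It follows that $(X^\varepsilon)^\circ$ converges uniformly in probability to some process $G$, and $J^\varepsilon$ to $J=X^\circ-G$. The jumps of $(X^\varepsilon)^\circ$ are bounded by $\varepsilon$, so $G$ is continuous.

\emph{Step 3: the continuous part.} Fix $u\in\R^d$ and $s\in(0,1)$. The processes
\[
Z^\varepsilon_t=u^\top\Bigl(X^\varepsilon_t-\frac tsX^\varepsilon_s\Bigr),\qquad t\in[s,1],
\]
and their differences are $\FF$--contractable on $[s,1]$. They converge to $Z_t=u^\top(G_t-(t/s)G_s)$. Hence $Z$ and $Z-Z^\varepsilon$ are $\FF$--contractable. By \eqref{eq:main}, the quadratic variation of $Z-Z^\varepsilon$ tends to zero in probability, so
\[
[Z,Z]_1=\lim_{\varepsilon\downarrow0}\,[Z^\varepsilon,Z^\varepsilon]_1=(1-s)\,u^\top cu.
\]
The processes $Z$ and $u^\top G$ differ by a linear function of time, so they have the same bridge over $[s,1]$. By Theorem~\ref{T:cont} this is, given $\F_0$, a Brownian bridge with variance parameter $u^\top cu$. Since $G$ is continuous and $G_0=G_1=0$, letting $s\downarrow0$ proves \ref{li1}.

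\emph{Step 4: the jump times.} Divide $(0,1]$ into $n$ equal intervals and mark those that contain a jump in $\Gamma$. By Lemma~\ref{L:prod} the marks are exchangeable, so given their number they form a uniformly chosen subset. For large $n$ this number equals the number of jumps in $\Gamma$. Letting $n\to\infty$ proves \ref{li2}.
\end{proof}

\section{Counterexamples}\label{S:5}

Theorems~\ref{T:cont} and \ref{T:LI} describe one source of noise at a time. We now show that any two sources can be made dependent in a way that remembers their order. The construction is a stochastic exponential with values in the quaternions. It is bounded for the same reason as the unitary developments of paths used by Chevyrev and Lyons~\cite{CL}.

\begin{theorem}[When contractability forces exchangeability]\label{T:dich}
Let $\P$ be the law of an $\R^d$--valued L\'evy process on $[0,1]$, with Gaussian covariance $c$ and L\'evy measure $\nu$ on $\R^d\setminus\{0\}$. Then the following are equivalent.
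\begin{enumerate}[label={\rm(\roman*)},nosep]
\item\label{d1} Every contractable law $\Q\ll\P$ is exchangeable.
\item\label{d2} $\operatorname{rank}c+\#\operatorname{supp}\nu\le1$.
\end{enumerate}
If \ref{d2} fails, then for each $\varepsilon\in(0,1)$ there is a contractable, non-exchangeable law $\Q$ with $|\dd\Q/\dd\P-1|\le\varepsilon$.
\end{theorem}

\begin{proof}
Let $X$ be the coordinate process. Under \ref{d2}, either $X$ is deterministic or $X_t=bt+vY_t$ for fixed vectors $b$ and $v\ne0$. In the latter case $Y$ is real-valued, and it is either continuous or a counting process with unit jumps. These path properties persist under $\Q\ll\P$. If $\Q$ is contractable, then $Y$ is exchangeable under $\Q$ by Theorem~\ref{T:cont} or Theorem~\ref{T:LI}\ref{li2}. This proves \ref{d1}.

Assume that \ref{d2} fails. The L\'evy--It\^o decomposition under $\P$ then provides two independent martingales $M^1$ and $M^2$. Each is either a standard Brownian motion or a compensated Poisson process of rate $\lambda_r>0$. Their pieces over an interval $I$ are almost surely given by a functional of $X^I$ that depends only on $|I|$.

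Let $\mathbf i,\mathbf j,\mathbf k$ be the quaternion units and let $\varphi(q)$ be the $\mathbf k$--coordinate of a quaternion $q$. Put $q_1=\mathbf i$ if $M^1$ is Brownian and $q_1=\mathbf i-1$ otherwise. Define $q_2$ in the same way from $\mathbf j$ and $M^2$. Let $U$ solve
\[
\dd U_t=U_{t-}\bigl(q_1\dd M^1_t+q_2\dd M^2_t\bigr),\qquad U_0=1.
\]
The quaternion norm is multiplicative and $[M^1,M^2]=0$, so It\^o's formula gives
\[
\dd|U_t|^2=|U_{t-}|^2\sum_{r=1}^2\bigl(2\operatorname{Re}q_r\,\dd M^r_t+|q_r|^2\dd[M^r,M^r]_t\bigr).
\]
The $r$--th summand equals $\dd t$ in the Brownian case and $2\lambda_r\dd t$ in the Poisson case. Hence $|U_t|=\e^{\kappa t}$ for a constant $\kappa$, and $U$ is a bounded martingale with mean $1$. With $\theta=\varepsilon\e^{-\kappa}$, the formula
\[
\frac{\dd\Q}{\dd\P}=1+\theta\varphi(U_1)
\]
therefore defines a probability measure whose density is within $\varepsilon$ of $1$.

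For $I=(s,t]$ put $U_I=U_s^{-1}U_t$. This is a functional of $X^I$ that depends only on $|I|$, and it has mean $1$. Given $I_1<\dots<I_m$, write $U_1$ as the ordered product of such factors over the $I_j$ and over the gaps. The factors over the gaps are independent of each other and of $X^{I_1},\ldots,X^{I_m}$, so they integrate out. For bounded measurable $\Phi$ we obtain
\[
\E^\Q\bigl[\Phi(X(I_1),\ldots,X(I_m))\bigr]=\E\bigl[\bigl(1+\theta\varphi(U_{I_1}\cdots U_{I_m})\bigr)\Phi(X(I_1),\ldots,X(I_m))\bigr].
\]
The right-hand side depends only on the lengths of the intervals. Thus $\Q$ is contractable.

Finally, let $v_r=\E[(M^r_1)^2]>0$. Integration by parts gives $\E[U_IM^r(I)]=q_rv_r|I|$. Since $\varphi(q_1q_2)=1$ and $\varphi(q_2q_1)=-1$, we have for $I<I'$
\begin{equation}\label{eq:cov}
\E^\Q\bigl[M^1(I)M^2(I')\bigr]=\theta v_1v_2|I||I'|=-\E^\Q\bigl[M^2(I)M^1(I')\bigr].
\end{equation}
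Hence $\Q$ is not invariant under swapping the two halves of the path.
\end{proof}

\begin{example}[Theorem~\ref{T:cont} fails in the plane]\label{E:plane}
Let $\P$ be planar Wiener measure and take $M^r=X^r$ above. Under $\Q$ the process $X$ is continuous and contractable, but not exchangeable. Nevertheless, all its projections are Brownian motions. Indeed, let $u$ be a unit vector and $W=u^\top X$. Conditioning on $W$ under $\P$ removes the integral against the orthogonal coordinate, so $\bar U_t=\E[U_t\mid W]$ solves $\dd\bar U=\bar Uq\,\dd W$ with $q=u_1\mathbf i+u_2\mathbf j$. Then $\bar U$ takes values in $\R+\R q$, where $\varphi$ vanishes. Thus $W$ has the same law under $\Q$ as under $\P$.

In particular $\E^\Q[X^1(I)X^2(I)]=0$ for every $I$. If $I_1<I_2<I_3$ are the thirds of $(0,1]$, then \eqref{eq:cov} gives
\[
\E^\Q\bigl[(X^1(I_1)-X^1(I_2))(X^2(I_2)-X^2(I_3))\bigr]=\theta/9\ne0.
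\]
The left-hand side is unchanged when $X$ is replaced by $G=X^\circ$. So the coordinates of $G$ are correlated, although $c$ is the identity matrix. Theorem~\ref{T:LI}\ref{li1} therefore cannot be strengthened to say that $G$ is a $d$--dimensional Brownian bridge.\qed
\end{example}

\section{Concluding remarks}\label{S:6}

Theorem~\ref{T:semi} makes stochastic integration available for every contractable process. For real-valued processes, Theorem~\ref{T:LI} recovers each of the three terms in \eqref{eq:EI}. What contractability does not provide is the independence of the ingredients, as Example~\ref{E:three} and Theorem~\ref{T:dich} show.

We have not parametrized all contractable laws. By Example~\ref{E:three}, such a parametrization would have to cover all finite contractable sequences. Example~\ref{E:plane} shows that the problem is non-trivial even for continuous processes once $d\ge2$. We also do not know whether \eqref{eq:max} can be improved to the tail comparison $\P[\sup_t|H\cdot X_t|>Ca]\le C\,\P[|X_{1/2}|>a]$, which Pruss~\cite{Pr} proved for exchangeable sequences and $H=1$.

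\end{document}
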